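\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Problem,sibling=theorem]{problem}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{On the Sharp Constant in a Problem of Steinhaus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sequence in $[0,1)$ is \emph{$f$-piercing of order $N$} if, for each $n\leq N$, its first $f(n)$ terms meet all $n$ intervals $\left[\frac in,\frac{i+1}n\right)$. Let $s(d)$ be the largest possible order for $f(n)=n+d$. Anholcer, Bosek, Grytczuk, Gutowski, Przyby{\l}o, Pyzik and Zaj\k{a}c proved that $\floor{c_1d}\leq s(d)\leq c_2d+o(d)$, with $c_1=\frac{\ln2}{1-\ln2}\approx2.26$ and $c_2=\frac{1+\ln2}{1-\ln2}\approx5.52$, and conjectured that $s(d)/d\to c_1$.

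We give a short, self-contained proof of their theorem, in which the pigeonhole principle replaces the analysis of Farey fractions. The proof also closes the gap between the bounds: $s(d)=\frac{d}{1-\ln2}+O(d^{3/4})$. Thus the limit is $c_1+1$, and the conjecture is false. The same argument gives their second theorem, that infinite $f$-piercing sequences with $f(n)=\gamma n+o(n)$ exist exactly when $\gamma\geq\frac1{\ln2}$.
\end{abstract}

\section{Introduction}

A problem in the 1958 collection of Steinhaus (see~\cite{Steinhaus64}) asks how many points can be placed in the unit interval, one after another, so that the first two lie in different halves, the first three in different thirds, and so on. Schinzel showed that the process has to stop. The exact answer, $17$, is due to Warmus~\cite{Warmus76} and to Berlekamp and Graham~\cite{BerlekampG70}.

One can go on for longer if some spare points are allowed. We use the terminology of Anholcer, Bosek, Grytczuk, Gutowski, Przyby{\l}o, Pyzik and Zaj\k{a}c~\cite{Anholcer21}, and in addition we call the intervals $\left[\frac in,\frac{i+1}n\right)$, $0\leq i<n$, the \emph{cells of order $n$}. Fix a nondecreasing integer-valued function $f$ with $f(n)\geq n$. A sequence $(x_1,\ldots,x_{f(N)})$ in $[0,1)$ is \emph{$f$-piercing of order $N$} if, for each $n\leq N$, every cell of order $n$ contains one of $x_1,\ldots,x_{f(n)}$. An infinite sequence is $f$-piercing if this holds for all $n$. We add the word \emph{strongly} when these terms meet every interval $\left[y,y+\frac1n\right)\subseteq[0,1)$.

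Let $s(d)$ denote the largest order of an $(n+d)$-piercing sequence, so that $s(0)=17$. The exponential upper bound on $s(d)$ in~\cite{BerlekampG70} was reduced to $O(d^3)$ by Graham~\cite{Graham13} and Levy~\cite{Levy20}. Konyagin~\cite{Konyagin21} found the order of growth, showing that $2d\leq s(d)<200d$ for large $d$. The main theorem of~\cite{Anholcer21} narrows this to
\begin{equation}\label{eq:old}
\floor{c_1d}\leq s(d)\leq c_2d+o(d),\qquad c_1=\frac{\ln2}{1-\ln2},\quad c_2=\frac{1+\ln2}{1-\ln2}.
\end{equation}
We know of no other proof of~\eqref{eq:old}, and of no later improvement. Our purpose is to give a simpler proof, which turns out to yield the exact constant.

\begin{restatable}{theorem}{thms}\label{thm:s}
Let $c=\frac1{1-\ln2}\approx3.26$. For all integers $d\geq1$ we have
\[
\floor{cd}\leq s(d)\leq cd+O(d^{3/4}).
\]
\end{restatable}

Since $c_1<c<c_2$, and the lower bound is trivial for $d=0$, this implies~\eqref{eq:old}. It also disproves the conjecture in~\cite[Section~5]{Anholcer21} that $s(d)/d$ tends to $c_1$. The second main result of that paper follows from the same lemmas.

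\begin{restatable}[Anholcer et al.]{theorem}{thminf}\label{thm:inf}
An infinite $f$-piercing sequence exists for some function $f(n)=\gamma n+o(n)$ precisely when $\gamma\geq\frac1{\ln2}$.
\end{restatable}

Like the proof in~\cite{Anholcer21}, ours builds on the logarithmic sequence and the gap-counting argument of de Bruijn and Erd\H{o}s~\cite{BruijnE49}. From~\cite[Section~3]{Anholcer21} we take the insight that, away from fractions with small denominators, an interval slightly longer than $\frac1n$ contains a cell of order close to $n$. There it is proved by a case analysis of neighboring Farey fractions, and auxiliary points are then inserted at dyadic scales to make the sequence strongly piercing. We get the required cell from the pigeonhole argument familiar from the approximation theorems of Dirichlet and Kronecker. We insert no points, and simply disregard one set of small measure when adding up the gaps. Both impossibility results then follow from a single inequality.

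Finite versions of other questions of de Bruijn and Erd\H{o}s were studied recently by Brethouwer, Buijsrogge and Fokkink~\cite{Brethouwer26} and by Ramos, Hulak and de Queiroz~\cite{Ramos26}. The latter paper, like ours, uses gaps that survive from the middle of the process to its end.

Section~\ref{sec:log} contains the constructions and Section~\ref{sec:pigeon} the inequality. The theorems are deduced in Section~\ref{sec:main}, and Section~\ref{sec:final} discusses the error term. No result from the literature is used without proof.

\section{Strongly piercing sequences via logarithms}\label{sec:log}

For $i\geq1$, let $y_i\in[0,\ln2)$ be the remainder of $\ln(2i-1)$ modulo $\ln2$. Note that $y_1=0$.

\begin{lemma}[de Bruijn and Erd\H{o}s~\cite{BruijnE49}]\label{lem:log}
For every $k\geq1$, the points $y_1,\ldots,y_k$ cut $[0,\ln2]$ into segments shorter than $\frac1k$.
\end{lemma}

\begin{proof}
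Each of the integers $k,k+1,\ldots,2k$ is a power of two times an odd number less than $2k$, so its logarithm is congruent modulo $\ln2$ to one of $y_1,\ldots,y_k$. These logarithms go once around the circle $\mathbb R/(\ln2)\mathbb Z$ in steps of length at most $\ln\left(1+\frac1k\right)<\frac1k$. Cut the circle at $y_1=0$.
\end{proof}

The usual way to use this sequence is to stretch it over the unit interval. For a finite order it is better to leave it in $[0,\ln2)$ and spend the $d$ spare points on the rest.

\begin{corollary}\label{cor:construction}
\textup{(a)} There is an infinite strongly $\ceil{\frac n{\ln2}}$-piercing sequence.

\textup{(b)} For every $d\geq1$ there is a strongly $(n+d)$-piercing sequence of order $\floor{cd}$.
\end{corollary}

\begin{proof}
A finite subset of $[0,1)$ that contains $0$ and cuts $[0,1]$ into segments of length at most $\frac1n$ meets every interval $\left[y,y+\frac1n\right)\subseteq[0,1)$. Hence (a) follows from Lemma~\ref{lem:log}, applied with $k=\ceil{\frac n{\ln2}}$, by taking $x_i=\frac{y_i}{\ln2}$.

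For (b), let $N=\floor{cd}$. Start with the $d$ points $\ln2+\frac j{cd}$, $0\leq j<d$, and continue with $y_1,\ldots,y_N$. For $n\leq N$, the first $d$ terms cut $[\ln2,1]$ into segments of length $\frac1{cd}\leq\frac1n$, and the next $n$ terms cut $[0,\ln2]$ into segments shorter than $\frac1n$.
\end{proof}

\section{Piercing sequences and the pigeonhole principle}\label{sec:pigeon}

We write $|A|$ for the total length of a finite union of intervals $A$, and $\|x\|$ for the distance from $x$ to the nearest integer. The first lemma says that an interval containing no cell of order at most $t$ is hardly longer than $\frac1t$, once a small fixed set is disregarded.

\begin{lemma}\label{lem:cell}
Let $Q\geq2$ be an integer, let $\alpha=\frac{Q+1}{Q-1}$, and let
\[
G=\left\{u\in[0,1] : \|qu\|\geq Q^{-2}\text{ for all }q=1,\ldots,Q\right\}.
\]
Then $|G|\geq1-\frac2Q$. Moreover, if $t\geq Q^4$ is real and an interval $I=(a,b)\subseteq(0,1)$ contains no cell of order at most $t$, then $|I\cap G|\leq\frac\alpha t$.
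\end{lemma}

\begin{proof}
Each of the $Q$ values of $q$ excludes a set of length $2Q^{-2}$, which gives the bound on $|G|$.

Let $u\in I\cap G$. Two of the $Q+1$ numbers $0,u,\ldots,Qu$ have their fractional parts in the same cell of order $Q$. So for some $1\leq q\leq Q$ the number $\theta=\|qu\|$ satisfies $Q^{-2}\leq\theta<Q^{-1}$. Consider the $Q^2$ integers $m=\floor t-jq$, where $0\leq j<Q^2$. All of them satisfy
\[
t\geq m>t-Q^3\geq\left(1-\tfrac1Q\right)t.
\]
Modulo $1$, the numbers $mu$ form an arithmetic progression with difference $\theta$ or $-\theta$. Hence suitable integer translates of the intervals $(mu,mu+\theta]$ lie end to end, and fill a half-open interval of length $Q^2\theta\geq1$. Therefore one of the intervals $(mu,mu+\theta]$ contains an integer $i$, and then
\[
u<\frac im<\frac{i+1}m\leq u+\frac{1+\theta}m<u+\frac\alpha t.
\]
As $I$ contains no cell of order $m$, this forces $u+\frac\alpha t>b$. Thus $I\cap G\subseteq\left(b-\frac\alpha t,b\right)$.
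\end{proof}

Next we add up the gaps left halfway through a piercing sequence. This is the count of de Bruijn and Erd\H{o}s, with two changes: lengths are measured inside $G$, and about $d$ of the gaps may stay unbroken until the end.

\begin{lemma}\label{lem:main}
Let $\gamma\geq1$ be real, and let $d\geq0$, $Q\geq2$ and $N\geq2Q^4+2$ be integers. If there is an $f$-piercing sequence of order $N$, where $f(n)\leq\gamma n+d$ for all $n\leq N$, then
\begin{equation}\label{eq:main}
\gamma\ln2+\frac{d+2}{N-2}\geq1-\frac4Q.
\end{equation}
\end{lemma}

\begin{proof}
Pad the sequence with zeros, so that $x_i$ is defined for every $i\geq1$. Put $h=\floor{\frac{\gamma N}2}$, and note that $Q^4\leq\frac{N-2}2\leq\frac h\gamma\leq\frac N2$.

Removing $x_1,\ldots,x_{h+d}$ from $(0,1)$ leaves disjoint open intervals $I_0,\ldots,I_r$ with $r\leq h+d$. Number them in the order in which the sequence first enters them, with those never entered coming last. Each term enters at most one of them, so $I_j$ contains none of the first $h+d+j$ terms. Let
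\[
t_j=\frac{\min(h+j,\,2h)}\gamma,\qquad\text{so that}\qquad Q^4\leq t_j\leq N.
\]
For every positive integer $m\leq t_j$ we have $f(m)\leq h+d+j$, so by the piercing property $I_j$ contains no cell of order $m$. With $G$ and $\alpha$ as in Lemma~\ref{lem:cell}, we get $|I_j\cap G|\leq\frac\alpha{t_j}$. Summing over $j$ gives
\[
\frac{|G|}\alpha\leq\sum_{j=0}^{h+d}\frac1{t_j}
=\gamma\left(\sum_{k=h}^{2h-1}\frac1k+\frac{d+1}{2h}\right)
=\gamma\left(\sum_{k=h+1}^{2h}\frac1k+\frac{d+2}{2h}\right)
\leq\gamma\ln2+\frac{d+2}{N-2}.
\]
The left side is at least $\left(1-\frac2Q\right)^2\geq1-\frac4Q$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

It remains to apply~\eqref{eq:main} twice, first with $d$ fixed and then with $\gamma=1$.

\thminf*

\begin{proof}
If $\gamma\geq\frac1{\ln2}$, then the sequence from Corollary~\ref{cor:construction}(a) is $\ceil{\gamma n}$-piercing.

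Conversely, suppose that an infinite $f$-piercing sequence exists with $f(n)=\gamma n+o(n)$. Then $\gamma\geq1$, because $f(n)\geq n$. Given $\gamma'>\gamma$, choose an integer $d\geq0$ such that $f(n)\leq\gamma'n+d$ for all $n$. Apply Lemma~\ref{lem:main} with $\gamma'$, and let first $N$ and then $Q$ tend to infinity. We obtain $\gamma'\ln2\geq1$ for every $\gamma'>\gamma$, so $\gamma\geq\frac1{\ln2}$.
\end{proof}

\thms*

\begin{proof}
The lower bound is Corollary~\ref{cor:construction}(b).

For the upper bound, consider an $(n+d)$-piercing sequence of order $N$. We may assume that $N\geq34$. Lemma~\ref{lem:main} with $\gamma=1$ and $Q=\floor{(N/2-1)^{1/4}}\geq2$ gives
\[
(1-\ln2)(N-2)\leq d+2+\frac{4(N-2)}Q.
\]
Thus $N\leq cd+O(N^{3/4})$, with an absolute implied constant. This shows first that $N=O(d)$, and then that $N\leq cd+O(d^{3/4})$.
\end{proof}

\section{Final remarks}\label{sec:final}

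The upper bound in~\eqref{eq:old} needs only one value of $Q$. Taking $\gamma=1$ and $Q=32$ in Lemma~\ref{lem:main}, we find that $s(d)\leq\max\left(5.5\,d+13,\ 2^{21}+1\right)$ for every $d\geq0$, and $5.5<c_2$.

For strongly $(n+d)$-piercing sequences Lemma~\ref{lem:cell} is unnecessary. In the proof of Lemma~\ref{lem:main} with $\gamma=1$, the numbers $t_j$ are integers, and strong piercing gives $|I_j|\leq\frac1{t_j}$ directly. The same sum then yields $1\leq\ln2+\frac{d+2}{N-2}$ whenever $N\geq3$. Together with Corollary~\ref{cor:construction}(b), this places the largest order of a strongly $(n+d)$-piercing sequence between $\floor{cd}$ and $cd+9$. We do not know how much is gained by having to pierce only the cells, and we do not claim that the exponent $\frac34$ in Theorem~\ref{thm:s} is optimal.

\begin{problem}
Is $s(d)-\frac d{1-\ln2}$ unbounded? If so, how fast does it grow?
\end{problem}

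\end{document}
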